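\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\K}{\mathcal{K}}

\title{\vspace{-0.7cm} An improved bound for $C_4$-free subgraphs with large average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K\"uhn and Osthus proved that sufficiently large average degree forces a $C_4$-free subgraph with average degree at least $t$, and Montgomery, Pokrovskiy and Sudakov showed that average degree $2^{O(t^2\log t)}$ is enough. We reduce the exponent from roughly quadratic to almost linear in $t$. More precisely, we prove that, for an absolute constant $c$, average degree $(c\log t)^t=2^{(1+o(1))t\log\log t}$ already forces such a subgraph.
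\end{abstract}

\section{Introduction}
The girth of a graph is the minimum length of a cycle in it. In 1983, Thomassen~\cite{Thomassen} conjectured that, whatever the values of $t$ and $g$, a subgraph with average degree at least $t$ and girth at least $g$ can be found in any graph whose average degree is large enough.

When the graph is close to regular, such a subgraph is obtained by sampling edges at random and destroying the few short cycles which remain. Pyber, R\"odl and Szemer\'edi~\cite{PRS} showed that the general problem cannot be reduced to this case, by constructing graphs with arbitrarily large average degree and no $k$-regular subgraph for any $k\geq 3$. In their bipartite graphs, the neighbours of a typical vertex in the larger class have degrees which form a double exponentially growing sequence. Janzer and Sudakov~\cite{JS} proved that such a wide range of degrees is necessary, as average degree $C_k\log\log\Delta$ forces a $k$-regular subgraph in any graph with maximum degree $\Delta$.

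Odd cycles can be avoided by passing to a bipartite subgraph, so the first difficulty in the conjecture is to avoid $4$-cycles. This was overcome by K\"uhn and Osthus~\cite{KO}. Writing $f_6(t)$ for the least integer such that average degree at least $f_6(t)$ forces a subgraph with girth at least 6 and average degree at least $t$, they showed that $f_6(t)\leq 2^{2^{O(t^3)}}$. Dellamonica, Koubek, Martin and R\"odl~\cite{DKMR} found a second proof, based on a theorem of F\"uredi~\cite{Furedi} on set systems. Montgomery, Pokrovskiy and Sudakov~\cite{MPS} then removed one exponential and gave a new lower bound, proving that
\[
t^{3-o(1)}\leq f_6(t)\leq 2^{O(t^2\log t)}.
\]
Induced versions of the problem, for graphs with no copy of $K_{s,s}$, have been studied by McCarty~\cite{McCarty}, by Du, Gir\~ao, Hunter, McCarty and Scott~\cite{DGHMS}, and by Gir\~ao and Hunter~\cite{GH}. To our knowledge, however, the upper bound in~\cite{MPS} has remained the best one for $f_6(t)$.

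The term $t^2$ in that bound has a clear source. One needs $s$ of order $t^2$ before $K_{s,s}$ has a $C_4$-free subgraph with average degree $t$, and the proof in~\cite{MPS} builds a copy of $K_{s,s}$ vertex by vertex, losing a factor of order $t$ in the average degree each time. In this paper, we build the $C_4$-free subgraph itself. This takes only $t$ steps, and we show that each of them costs a factor of only $O(\log t)$, which gives the following.

\begin{theorem}\label{main}
There is a constant $c$ such that the following holds for every integer $t\geq 2$. Any graph with average degree at least $(c\log t)^t$ has a subgraph with girth at least 6 and average degree at least $t$.
\end{theorem}

Thus $f_6(t)\leq 2^{(1+o(1))t\log\log t}$. The proof is self-contained, and shows that we may take $c=11$ when $t$ is large.

\vspace{0.25cm}
\noindent{\bf Notation.}\, We write $d(G)$ for the average degree of a graph $G$, and $N(x)$ and $d(x)$ for the neighbourhood and degree of a vertex $x$. If $A$ and $B$ are disjoint vertex sets, then $G[A,B]$ is the bipartite graph formed by the edges between them, and $e(A,B)$ is the number of these edges. We let $[r]=\{1,\ldots,r\}$, and abbreviate $F\cup\{v\}$ to $F+v$. Logarithms are to base 2. From now on, $t$ is a sufficiently large integer, and
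\[
s=4t^2\qquad\text{and}\qquad \delta=\frac{1}{4s}.
\]
A graph is \emph{$t$-poor} if it has no $C_4$-free subgraph with average degree at least $t$.

\section{Gaps between degrees}\label{secgaps}
The aim of this section is to show that the degrees in a $t$-poor bipartite graph behave as they do in the Pyber--R\"odl--Szemer\'edi construction: when the neighbours of a typical vertex are listed by degree, their degrees grow double exponentially. The idea of grouping degrees into double exponentially growing ranges, and of showing that a typical vertex has few neighbours in each range, comes from Janzer and Sudakov~\cite{JS}. As we are not looking for a regular subgraph, we can give short direct proofs of what we need.

Subgraphs of $t$-poor graphs are $t$-poor. So are vertex-disjoint unions of $t$-poor graphs, since every graph $H$ has a component with average degree at least $d(H)$. Moreover, a $t$-poor graph has no copy of $K_{s,s}$, by a standard construction (cf.\ \cite[Lemma 2.2]{MPS}). Indeed, if $p$ is a prime with $t\leq p\leq 2t$, then the incidence graph of the points and non-vertical lines in $\mathbb{F}_p^2$ is $p$-regular and $C_4$-free, and has $p^2\leq s$ vertices in each class.

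We begin with a deletion argument, similar to~\cite[Lemma 3.5]{MPS}.

\begin{lemma}\label{deletion}
Let $k\geq t$ and $\lambda\geq 1$. Let $G$ be a $t$-poor bipartite graph with classes $A$ and $B$, in which $d(a)=k$ for each $a\in A$. If $G$ has at most $\lambda|A|$ copies of $C_4$, then $|A|\leq 4\lambda t|B|/k$.
\end{lemma}
\begin{proof}
We may assume that $A\neq\emptyset$. Keep each vertex of $A$ independently with probability $1/(2\lambda)$, and then delete one vertex of $A$ from each surviving $4$-cycle. The expected number of vertices left in $A$ is at least $|A|/(2\lambda)-\lambda|A|/(4\lambda^2)=|A|/(4\lambda)$. Hence, there is a set $A'\subset A$ with $|A'|\geq |A|/(4\lambda)$ for which $G[A',B]$ is $C_4$-free. As $G$ is $t$-poor, $2k|A'|<t(|A'|+|B|)\leq k|A'|+t|B|$. Thus $|A'|<t|B|/k$, and the lemma follows.
\end{proof}

Combining this with the absence of $K_{s,s}$, we next show that, if the maximum degree in $B$ is large, then the ratio $|A|/|B|$ falls short of it by a power.

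\begin{lemma}\label{window}
Let $\Delta\geq 2^{t^3}$. Let $G$ be a $t$-poor bipartite graph with classes $A$ and $B$, in which $d(a)\geq st$ for each $a\in A$ and $d(b)\leq\Delta$ for each $b\in B$. Then, $|A|\leq \Delta^{1-\delta}|B|$.
\end{lemma}
\begin{proof}
By deleting edges, assume that $d(a)=st$ for each $a\in A$. Call a pair of distinct vertices in $B$ \emph{heavy} if they have at least $\Delta^{1-2\delta}$ common neighbours. At most $st\Delta$ paths of length two start at any $b\in B$, so $b$ is in at most $st\Delta^{2\delta}$ heavy pairs.

Consider the $s$-sets which consist of a vertex $b\in B$ and $s-1$ vertices forming heavy pairs with $b$. Let $A_1$ be the set of vertices in $A$ whose neighbourhood contains such a set. There are at most $|B|(st\Delta^{2\delta})^{s-1}$ such sets, and each has fewer than $s$ common neighbours. As $(st)^s=2^{O(t^2\log t)}\leq \Delta^{1/4}$, we get
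\[
|A_1|\leq (st)^s\Delta^{1/2}|B|\leq \Delta^{3/4}|B|\leq \Delta^{1-\delta}|B|/2.
\]

Let $A_2=A\setminus A_1$. For each $a\in A_2$, the heavy pairs within $N(a)$ form a graph with $st$ vertices and maximum degree less than $s$. We can therefore choose $t$ neighbours of $a$, no two of which form a heavy pair. Keep only the edges from each $a\in A_2$ to its chosen neighbours. Each $a\in A_2$ is then in at most $t^2\Delta^{1-2\delta}$ copies of $C_4$. By Lemma~\ref{deletion} with $k=t$, and as $\Delta^\delta\geq 2^{t/16}\geq 8t^2$, we have $|A_2|\leq 4t^2\Delta^{1-2\delta}|B|\leq\Delta^{1-\delta}|B|/2$.
\end{proof}

Applying this lemma to each range of degrees gives the growth we want, once the degrees are past a modest threshold.

\begin{corollary}\label{gaps}
Let $G$ be a $t$-poor bipartite graph with classes $A$ and $B$, in which $d(a)=k\geq 1$ for each $a\in A$. Then, all but at most $|A|/4$ vertices $a\in A$ have the following property. If $b_1,\ldots,b_k$ are the neighbours of $a$ in non-decreasing order of degree, then
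\[
d(b_{i+jt^6})\geq d(b_i)^{2^j}
\]
for all positive integers $i$ and $j$ with $i+jt^6\leq k$ and $d(b_i)\geq (4k)^{t^5}$.
\end{corollary}
\begin{proof}
Let $D=(4k)^{t^5}$, and let $\Delta_h=D^{(1+\delta)^h}$ for each $h\geq 0$. For each $h\geq 1$, let $B_h=\{b\in B:\Delta_{h-1}\leq d(b)<\Delta_h\}$, and let $A_h$ be the set of vertices with at least $st$ neighbours in $B_h$. By Lemma~\ref{window} applied to $G[A_h,B_h]$,
\[
|A_h|\leq \Delta_h^{1-\delta}|B_h|=\Delta_{h-1}^{1-\delta^2}|B_h|\leq D^{-\delta^2}e(A,B_h).
\]
Since $D^{\delta^2}=(4k)^{t/256}\geq 4k$, and $G$ has $k|A|$ edges, we have $\sum_h|A_h|\leq |A|/4$.

Suppose that $a\in A$ lies in none of the sets $A_h$, and let $x\geq D$. As $(1+\delta)^{4s}\geq 2$, the interval $[x,x^2]$ meets at most $4s+1$ of the intervals $[\Delta_{h-1},\Delta_h)$. Thus, at most $st(4s+1)\leq t^6$ neighbours of $a$ have degree in $[x,x^2]$. Taking $x=d(b_i)$ gives the required inequality for $j=1$, and the general case follows by induction on $j$.
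\end{proof}

To use this corollary, we need to know that the threshold is usually reached.

\begin{lemma}\label{small}
Let $d\geq t^9$ and $\ell=\lfloor d^{1/4}\rfloor$. Let $G$ be a $t$-poor bipartite graph with classes $A$ and $B$, in which $|A|\geq|B|$ and $d(a)=d$ for each $a\in A$. Then, at most $|A|/4$ vertices in $A$ have more than $d/2$ neighbours with degree less than $2^\ell$.
\end{lemma}
\begin{proof}
Let $k=40t$ and $p=\lceil d/(2\ell)\rceil$, so that $p\geq d^{3/4}/2\geq k$. For each $j\in[\ell]$, let $B_j=\{b\in B:2^{j-1}\leq d(b)<2^j\}$, and let $A_j$ be the set of vertices with at least $p$ neighbours in $B_j$. Every vertex counted in the lemma is in some $A_j$.

Fix $j$, and select $p$ edges into $B_j$ at each vertex of $A_j$. The selected edges form at most $p^22^j|A_j|$ copies of $C_4$. Now let each vertex of $A_j$ independently keep a uniformly random set of $k$ of its $p$ edges. Each $4$-cycle survives with probability at most $(k/p)^4$, so in some outcome at most $k^42^j|A_j|/p^2$ of them do. By Lemma~\ref{deletion}, $|A_j|\leq (1+k^42^j/p^2)|B_j|/10$. As $\sum_j2^j|B_j|\leq 2d|A|$, we get
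\[
\sum_{j\in[\ell]}|A_j|\leq \frac{|B|}{10}+\frac{k^4d|A|}{5p^2}\leq\Big(\frac1{10}+\frac{k^4}{\sqrt d}\Big)|A|\leq\frac{|A|}{4}.\qedhere
\]
\end{proof}

We will work with graphs of the following form. Given a finite set $I$, an \emph{$I$-frame} is a bipartite graph with classes $A\neq\emptyset$ and $B$ and no isolated vertices, together with a partition $B=\bigcup_{x\in I}B_x$, such that each $a\in A$ has exactly one neighbour in each part $B_x$. We denote this neighbour by $a_x$. The results above allow us to find an extremely unbalanced frame, at the cost of only a polynomial factor in the degree.

\begin{corollary}\label{start}
Let $r\geq t^{20}$ be an integer. Every $t$-poor bipartite graph $G$ with $d(G)\geq 12t^6r$ contains an $[r]$-frame whose classes satisfy $|A|\geq 2^{4^r}|B|$.
\end{corollary}
\begin{proof}
Let $d=6t^6r$ and $\ell=\lfloor d^{1/4}\rfloor$. As $d\geq t^{26}$, we have $2^\ell\geq (4d)^{t^5}$. Take a subgraph of $G$ with minimum degree at least $d$, and with classes $A_0$ and $B_0$, where $|A_0|\geq|B_0|$. Delete edges so that each vertex of $A_0$ has degree exactly $d$. All degrees below refer to the resulting graph.

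Let $B'$ be the set of vertices in $B_0$ with degree at least $2^{\ell4^r}$, so that $|B'|\leq d|A_0|2^{-\ell4^r}$. List the neighbours of each $a\in A_0$ as $b_1,\ldots,b_d$, in non-decreasing order of degree. By Lemma~\ref{small}, and Corollary~\ref{gaps} with $j=2r$, at least half of the vertices $a\in A_0$ satisfy $d(b_{d/2+1})\geq 2^\ell$ and $b_{d/2+1+2rt^6}\in B'$. Each of these vertices has at least $d/2-2rt^6\geq r$ neighbours in $B'$.

Assign the vertices of $B'$ independently and uniformly at random to $r$ parts. A vertex with at least $r$ neighbours in $B'$ has a neighbour in every part with probability at least $r^{-r}$. Thus, for some partition, the set $A$ of vertices with a neighbour in every part has size at least $|A_0|/(2r^r)$. Keep one edge from each $a\in A$ to each part, and discard isolated vertices. This gives an $[r]$-frame with $|A|/|B|\geq 2^{\ell4^r}/(2dr^r)\geq 2^{4^r}$.
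\end{proof}

\section{Set systems}\label{secsets}
We now record the way in which neighbourhoods in a frame intersect using a family of sets, and prove the lemma on such families which determines our final bound. Given an $I$-frame and $S\subset I$, let $B_S=\bigcup_{x\in S}B_x$, and let $a_S=(a_x)_{x\in S}$ for each $a\in A$. We say that $S$ \emph{separates} a set $A'\subset A$ if the map $a\mapsto a_S$ is injective on $A'$. Note that $G[A,B_T]$ is $C_4$-free exactly when every pair of elements of $T$ separates $A$.

The first lemma is a weak form of F\"uredi's theorem~\cite{Furedi}, which was introduced to this problem in~\cite{DKMR}. The proof is the usual cleaning argument (see also~\cite{DGHMS}).

\begin{lemma}\label{clean}
Given an $I$-frame with classes $A$ and $B$, let $A_1\subset A$, $U\subset I$ and $M\geq 1$, and let $r=|U|$. Then, there is a set $A_2\subset A_1$ with $|A_2|\geq M^{-2^r}|A_1|$ such that each $S\subset U$ either separates $A_2$ or satisfies $|\{a_S:a\in A_2\}|\leq |A_2|/M$.
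\end{lemma}
\begin{proof}
Start with $A_2=A_1$. While some $S\subset U$ satisfies neither alternative, replace $A_2$ by a subset containing exactly one vertex for each value of $a_S$. This divides $|A_2|$ by at most $M$, and $S$ separates $A_2$ from then on. The process therefore stops after at most $2^r$ steps.
\end{proof}

Let $\K$ be the family of subsets of $U=[r]$ which do not separate $A_2$. This family is \emph{down-closed}, meaning that any subset of a member is a member. If $M\geq s$ and the frame is $t$-poor, then $\K$ has no set of size $s$. In~\cite{DGHMS}, a $C_4$-free subgraph is obtained from a single set $F$ together with $t$ elements, each of which can be added to $F$ within $\K$, but no two of which can be added together. The bound proved there for this is exponential in $s$. We will use a different set $F$ for each of our $t$ elements. To do so, we need a set $F$, one element $u$, and many smaller elements $v$ with $F+v\in\K$ and $F+u+v\notin\K$. For the colouring in Section~\ref{secmain}, we also need $F$, if it is non-empty, to have an element between these elements $v$ and $u$.

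There is an easy way to find about $r/s$ such elements $v$. Take $w_1<\ldots<w_s$ near the top of $[r]$, and group the smaller elements $v$ by the least $j$ for which $\{v,w_1,\ldots,w_j\}\notin\K$. This would lead to the bound $f_6(t)\leq t^{O(t)}$. The next lemma reduces the loss from $s$ to $O(\log s)$. Its proof moves a set outside $\K$ down through $[r]$, halving its size on each move.

\begin{lemma}\label{key}
Let $q,g,m$ and $r$ be positive integers with $r\geq 2^q+q(4m+2g)$. Let $\K$ be a down-closed family of subsets of $[r]$ which contains every singleton but no set of size $2^q$. Then, there are $u,w\in[r]$ and $F,V\subset[r]$, with $|V|=m$, such that
\begin{enumerate}[label=(\roman*)]
\item $v\leq w\leq u-g$ for each $v\in V$,
\item either $F=\emptyset$ or $w\in F$, and
\item $F+v\in\K$ and $F+u+v\notin\K$ for each $v\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose not. Let $N_0$ consist of the $2^q$ largest elements of $[r]$, so that $N_0\notin\K$. Below $N_0$, take disjoint intervals $I_1,\ldots,I_q$, each with $4m+2g$ elements and each lying below the previous one. If $I_j=\{z+1,\ldots,z+4m+2g\}$, then let
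\[
X_j=\{z+1,\ldots,z+4m\}\qquad\text{and}\qquad w_j=z+4m+g.
\]
For each $F\subset[r]$, let $X_j(F)=\{v\in X_j:F+v\in\K\}$. Note that $X_j(\emptyset)=X_j$, that $X_j(F)$ can only shrink as $F$ grows, and that $X_j(F)=\emptyset$ if $F\notin\K$. We have
\begin{equation}\label{first}
|X_j(\{w_j\})|>3m,
\end{equation}
as otherwise the lemma holds with $F=\emptyset$, $u=w_j$, $w=w_j-g$ and some $V\subset X_j\setminus X_j(\{w_j\})$. Similarly,
\begin{equation}\label{next}
|X_j(F+u)|>|X_j(F)|-m\quad\text{whenever $w_j\in F$ and $u$ lies above $I_j$,}
\end{equation}
as otherwise the lemma holds with $w=w_j$ and some $V\subset X_j(F)\setminus X_j(F+u)$.

For $j=1,\ldots,q-1$ in turn, we find a set $N_j\subset I_j$ with $N_j\notin\K$ and $|N_j|\leq 2^{q-j}$. The set $N_{j-1}$ lies above $I_j$ and has size at most $2^{q-j+1}$. Partition it into at most $2^{q-j-1}$ non-empty groups, each of size at most 4. Starting with $N=N_{j-1}+w_j$, process the groups one at a time, maintaining that $w_j\in N$ and $N\notin\K$. To process a group $Q$, let $F=N\setminus Q$. As $X_j(F\cup Q)=\emptyset$, at most four applications of \eqref{next} show that $|X_j(F)|<4m=|X_j|$. Hence, there is some $v\in X_j$ with $F+v\notin\K$, and we replace $N$ by $F+v$. Once every group has been processed, $N$ is contained in $X_j+w_j$ and has size at most $2^{q-j-1}+1\leq 2^{q-j}$. We can thus take $N_j=N$.

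Finally, $N_{q-1}$ lies above $I_q$ and has at most two elements. By \eqref{first} and \eqref{next}, we have $|X_q(N_{q-1}+w_q)|>3m-2m>0$. This contradicts that $N_{q-1}\notin\K$.
\end{proof}

\section{Proof of the main result}\label{secmain}
We prove Theorem~\ref{main} by selecting $t$ parts of a frame, one at a time. At each stage, we have a set $T$ indexing the selected parts and a set $U$ indexing the remaining candidates, and every pair of indices which meets $T$ separates $A$. We order the candidates by degree and apply Lemma~\ref{key}, intending to select $u$ and to keep $V$ as the new set of candidates. If we fixed the value of $a_F$, then each pair $\{u,v\}$ with $v\in V$ would become separating. However, this could destroy the large degrees in $B_u$, and in the parts selected earlier. Instead, we colour the values of $a_F$ at random and consider each colour class separately. Due to the gaps found in Section~\ref{secgaps}, the number of colours can be much larger than the degrees in $B_V$, and yet much smaller than the degrees in $B_{T+u}$. For a vertex in $B_V$, fixing the colour then amounts to fixing $a_F$, while a typical vertex in $B_{T+u}$ still has many neighbours of the same colour.

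Degrees may vary greatly within a part, so there need not be one number of colours which works throughout the graph. We use the degree of $a_w$ to choose this number locally, as follows.

\begin{lemma}\label{colour}
Given an $I$-frame with classes $A$ and $B$, let $A_2\subset A$, $w\in I$ and $F,V\subset I$, where $F=\emptyset$ or $w\in F$. Suppose that $d(a_w)\geq 2|V|$ and $d(a_v)\leq d(a_w)$ for all $a\in A_2$ and $v\in V$. Then, there are a set $A_3\subset A_2$ with $|A_3|\geq|A_2|/2$ and a colouring $\chi$ of $A_3$ by positive integers such that, for all $a,a'\in A_3$,
\begin{enumerate}[label=(C\arabic*)]
\item $\chi(a)\leq d(a_w)^2$,
\item if $a_F=a'_F$, then $\chi(a)=\chi(a')$, and
\item if $\chi(a)=\chi(a')$ and $a_v=a'_v$ for some $v\in V$, then $a_F=a'_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $F=\emptyset$, then let $A_3=A_2$ and give every vertex colour 1. Otherwise $w\in F$, so the tuple $a_F$ determines $d(a_w)$. Independently for each distinct tuple $a_F$ with $a\in A_2$, choose a colour uniformly at random from $[d(a_w)^2]$, and let $\chi(a)$ be the colour of $a_F$. Then, (C1) and (C2) hold.

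Call $a\in A_2$ \emph{bad} if there is some $a'\in A_2$ with $a'_F\neq a_F$, $\chi(a')=\chi(a)$, and $a'_v=a_v$ for some $v\in V$. There are at most $\sum_{v\in V}d(a_v)\leq|V|d(a_w)$ candidates for $a'$. For each of them, $\chi(a)$ is independent of $\chi(a')$, so the two colours agree with probability at most $d(a_w)^{-2}$. Thus, $a$ is bad with probability at most $|V|/d(a_w)\leq 1/2$. Take an outcome in which at most half of the vertices are bad, and let $A_3$ consist of the others.
\end{proof}

We now set up the iteration. Let $q=\lceil\log s\rceil$ and $g=t^7$, and, for each $0\leq i\leq t$, let
\[
r_i=t^8(5q)^{t-i}\qquad\text{and}\qquad L_i=2^{4^{r_i}}.
\]
An \emph{$i$-stage} is a $t$-poor $(T\cup U)$-frame, where $T$ and $U$ are disjoint sets with $|T|=i$ and $|U|=r_i$, which has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item The pair $\{x,y\}$ separates $A$ for all distinct $x\in T$ and $y\in T\cup U$.
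\item $|B_U|\leq|A|/L_i$.
\item $\sum_{b\in B_T}\omega(b)^{2(t-i)}\leq|A|/L_i$, where $\omega(b)=\max\{d(a_v):a\in N(b),\ v\in U\}$.
\end{enumerate}
Property (P3) leaves room for each $b\in B_T$ to be split into $\omega(b)^2$ vertices in each of the remaining $t-i$ steps. The next lemma carries out one step.

\begin{lemma}\label{step}
Let $0\leq i<t$. If there is an $i$-stage, then there is an $(i+1)$-stage.
\end{lemma}
\begin{proof}
Let $G$ be an $i$-stage, with $A$, $B$, $T$ and $U$ as above. Throughout, $d(\cdot)$, $N(\cdot)$ and $a_x$ refer to $G$. Let $r=r_i$, $m=r_{i+1}$, $L=L_i$, $L'=L_{i+1}$ and $M=2mL'$. As $r\geq t^8$, we have $L^{1/2}\geq(4r)^{t^5}$. As $\log M\leq 2\cdot4^m$ and $r=5qm\geq 2m+4$, we also have
\begin{equation}\label{room}
\log\big(8\,r!\,M^{2^r}L'\big)\leq 3+r^2+2^{r+1}4^m+4^m\leq 2^{r+2m+2}\leq 4^{r-1}=\log \big(L^{1/4}\big).
\end{equation}

We first order the candidates. By (P2), at most $L^{1/2}|B_U|\leq|A|/4$ vertices in $A$ have a neighbour in $B_U$ with degree less than $L^{1/2}$. Discard these, along with the at most $|A|/4$ exceptional vertices given by Corollary~\ref{gaps} applied to $G[A,B_U]$. For each remaining vertex $a$, order the elements $v\in U$ so that $d(a_v)$ is non-decreasing. Some ordering is used by a set $A_1$ of at least $|A|/(2\,r!)$ vertices. Identify $U$ with $[r]$ using this ordering. For each $a\in A_1$, we then have
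\begin{equation}\label{order}
L^{1/2}\leq d(a_1)\leq d(a_2)\leq\ldots\leq d(a_r),
\end{equation}
and, taking $j=t$ in Corollary~\ref{gaps} and using that $2^t\geq 4t$,
\begin{equation}\label{gap}
d(a_y)\geq d(a_x)^{4t}\quad\text{for all $x,y\in[r]$ with $x\leq y-g$.}
\end{equation}

Let $A_2\subset A_1$ be given by Lemma~\ref{clean}. By \eqref{room},
\begin{equation}\label{size}
|A_2|\geq\frac{|A|}{2\,r!\,M^{2^r}}\geq\frac{4L'|A|}{L^{1/4}}.
\end{equation}
Let $\K$ be the down-closed family of subsets of $[r]$ which do not separate $A_2$. It contains every singleton, as $|B_U|\leq|A|/L<|A_2|$. If $S\in\K$, then some $M\geq s$ vertices of $A_2$ have the same tuple $a_S$, and hence $|S|<s\leq 2^q$, as $G$ has no copy of $K_{s,s}$. Furthermore, $m\geq t^8\geq 2^q+2g$, so that $r=5qm\geq 2^q+q(4m+2g)$. We can therefore take $u$, $w$, $F$ and $V$ satisfying (i)--(iii) in Lemma~\ref{key}. By (i), (ii) and \eqref{order}, Lemma~\ref{colour} applies, giving a set $A_3\subset A_2$ with $|A_3|\geq|A_2|/2$ and a colouring $\chi$ satisfying (C1)--(C3).

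Let $T^*=T+u$ and $U^*=V$, which are disjoint by (i). Form a $(T^*\cup U^*)$-frame $G^*$ with first class $A_3$ and parts
\[
B^*_x=\{(a_x,\chi(a)):a\in A_3\},\qquad x\in T^*\cup U^*,
\]
by joining each $a\in A_3$ to $(a_x,\chi(a))$ for each $x\in T^*\cup U^*$. We call a vertex $(b,j)$ of $G^*$ a \emph{copy} of $b$. The graph $G^*$ is a vertex-disjoint union of graphs, one for each colour, each of which is isomorphic to a subgraph of $G$. Hence, $G^*$ is $t$-poor. It remains to check (P1)--(P3) for $G^*$, with $i+1$ in place of $i$.

For (P1), any pair meeting $T$ is separating in $G^*$ because it is separating in $G$. The other pairs to consider are $\{u,v\}$ with $v\in V$. Suppose that $a,a'\in A_3$ have the same neighbours in $B^*_u$ and $B^*_v$. Then, $a_u=a'_u$, $a_v=a'_v$ and $\chi(a)=\chi(a')$, so that $a_F=a'_F$ by (C3). By (iii), $F+u+v$ separates $A_2$, and thus $a=a'$.

For (P2), let $v\in V$. By (C2), the vertex $(a_v,\chi(a))$ is determined by $a_{F+v}$. As $F+v\in\K$, the choice of $A_2$ gives $|B^*_v|\leq|A_2|/M$. Therefore, $|B^*_{U^*}|\leq 2m|A_3|/M=|A_3|/L'$.

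For (P3), let $\omega^*$ be the function $\omega$ defined for $G^*$. Let $Z$ be the set of vertices in $B_{T+u}$ with a neighbour in $A_3$, and, for each $b\in Z$, let
\[
\rho(b)=\max\{d(a_w):a\in N(b)\cap A_3\}.
\]
By (C1), $b$ has at most $\rho(b)^2$ copies. For each $a\in A_3$ and $v\in V$, the degree of $(a_v,\chi(a))$ in $G^*$ is at most $d(a_v)\leq d(a_w)$. Hence, each copy $b^*$ of $b$ has $\omega^*(b^*)\leq\rho(b)$, and so
\[
\sum_{b^*\in B^*_{T^*}}\omega^*(b^*)^{2(t-i-1)}\leq\sum_{b\in Z}\rho(b)^{2(t-i)}.
\]
If $b\in Z\cap B_T$, then $\rho(b)\leq\omega(b)$, as $w\in U$. By (P3) for $G$, these vertices contribute at most $|A|/L$ to the last sum. If $b\in Z\cap B_u$, then, by (i), \eqref{gap} and \eqref{order}, we have $\rho(b)^{2t}\leq d(b)^{1/2}\leq d(b)/L^{1/4}$. Since the degrees in $B_u$ add up to $|A|$, these vertices contribute at most $|A|/L^{1/4}$. By \eqref{size}, the sum is thus at most $2|A|/L^{1/4}\leq|A_2|/(2L')\leq|A_3|/L'$, as required.
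\end{proof}

The theorem now follows by starting from Corollary~\ref{start} and applying this lemma $t$ times.

\begin{proof}[Proof of Theorem~\ref{main}]
It is enough to prove the theorem with $c=11$ for sufficiently large $t$, as the remaining values of $t$ are then covered by increasing $c$. Let $d(G)\geq(11\log t)^t$. Since $q\leq 2\log t+3$, we have $d(G)\geq 24t^{14}(5q)^t=24t^6r_0$. Take a bipartite subgraph $G_0\subset G$ with $d(G_0)\geq 12t^6r_0$. Any $C_4$-free subgraph of $G_0$ has girth at least 6, so suppose, for contradiction, that $G_0$ is $t$-poor.

As $r_0\geq t^{20}$, Corollary~\ref{start} gives an $[r_0]$-frame in $G_0$ with $|A|\geq L_0|B|$. This is a $0$-stage, with $T=\emptyset$ and $U=[r_0]$. By Lemma~\ref{step}, there is then a $t$-stage, $H$ say. Let $A$, $B$ and $T$ now refer to $H$, and consider $H[A,B_T]$. Each vertex of $A$ has one neighbour in each part, so any $4$-cycle in this graph would consist of distinct $a,a'\in A$ and their common neighbours in two different parts. Thus, by (P1), $H[A,B_T]$ is $C_4$-free. By (P3), $|B_T|\leq|A|$, and so this graph has average degree $2t|A|/(|A|+|B_T|)\geq t$. This contradicts that $H$ is $t$-poor.
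\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item Together with the construction in~\cite{MPS}, Theorem~\ref{main} gives $t^{3-o(1)}\leq f_6(t)\leq(c\log t)^t$. It does not settle the question of Montgomery, Pokrovskiy and Sudakov of whether $f_6(t)$ is bounded by a polynomial.
\item Apart from one factor polynomial in $t$, the whole of our bound comes from the factor of order $q$ lost in each application of Lemma~\ref{key}. That loss is necessary in the lemma as stated. Split $[r]$ into $q$ equal intervals, give their elements weights $1,1/2,\ldots,2^{1-q}$ from the lowest interval to the highest, and let $\K$ consist of the sets with total weight at most 1. If (i) and (iii) hold, and $F$ has weight $1-\gamma$, then each $v\in V\setminus F$ has weight in $(\gamma/2,\gamma]$. Hence, $|V|\leq r/q+2^q$. It would be interesting to know whether selecting several parts at once can give $f_6(t)\leq 2^{O(t)}$, or even a subexponential bound.
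\end{itemize}

\end{document}
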